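\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Out}{\mathrm{Out}(\F)}
\newcommand{\Aut}{\mathrm{Aut}(\F)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\LK}{\mathcal{L}_{\mathcal{K}}}
\newcommand{\Ana}{\mathcal{A}_{na}}
\newcommand{\dd}{\widehat{d}}

\begin{document}

\title[Flaring by compactness]{Flaring by compactness and relative hyperbolicity of free-by-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and G\"ultepe characterized, in terms of admissible subgroup systems and
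laminations, when high powers of finitely many outer automorphisms of a free
group determine a relatively hyperbolic extension. We give a short proof of both
directions of their theorem. All the flaring conditions of the combination
theorem follow from one inequality, which is proved by compactness and uses
neither legality ratios nor currents. For the converse we compare growth rates
and then apply the expansion factor homomorphism to a commutator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group whose rank is finite and at least $3$. The preimage
$E_Q$ in $\Aut$ of a subgroup $Q<\Out$ is an extension
\[ 1\to \F\to E_Q\to Q\to 1 . \]
If $Q$ is free, then $E_Q=\F\rtimes\widehat Q$ for any lift $\widehat Q$ of $Q$.
If $Q$ also fixes the conjugacy class of a subgroup $K_s<\F$, there is a lift
$\widehat Q_s$ that preserves $K_s$, and one may ask whether $E_Q$ is hyperbolic
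relative to subgroups of the form $K_s\rtimes\widehat Q_s$. Relative
hyperbolicity is always meant in the strong sense.

Ghosh and G\"ultepe \cite{GG23} answered this question for groups generated by
high powers. Given a subgroup system $\K$, write $\LK^+(\phi)$ and $\LK^-(\phi)$
for the sets of attracting and repelling laminations of $\phi$ that are not
carried by $\K$, and $\LK^\pm(\phi)$ for their union. Roughly, $\K$ is
\emph{admissible} for $\phi$ if it is malnormal and invariant, and every
conjugacy class outside $\K$ is attracted to a member of $\LK^+(\phi)$; see
Definition~\ref{def:adm}. We give a new proof of their theorem, in the following
form.

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_k\in\Out$ be rotationless and exponentially growing, no
two of them having a common nontrivial power. Let $\K=\{[K_1],\dots,[K_p]\}$ be a
system of proper subgroups of finite rank. The following are equivalent.
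\begin{enumerate}
\item $\K$ is admissible for every $\phi_i$, and
$\LK^\pm(\phi_i)\cap\LK^\pm(\phi_j)=\emptyset$ for $i\ne j$.
\item For all sufficiently large $m_1,\dots,m_k$, the group
$Q=\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle$ is free of rank $k$ and fixes
each $[K_s]$, and $\F\rtimes\widehat Q$ is hyperbolic relative to
$\{K_s\rtimes\widehat Q_s\}_{s=1}^p$.
\item For some $m_1,\dots,m_k\ge1$, the group
$Q=\langle\phi_1^{m_1},\dots,\phi_k^{m_k}\rangle$ is free and fixes each $[K_s]$,
and $\F\rtimes\widehat Q$ is hyperbolic relative to
$\{K_s\rtimes\widehat Q_s\}_{s=1}^p$.
\end{enumerate}
\end{theorem}

Quantifying over $\K$ in (1) and (2) gives \cite[Theorem 1.1]{GG23}, where
rotationlessness is a standing assumption. Item (3) shows that it does not matter
whether $\K$ is allowed to depend on $Q$. One clause in the original definition
of admissibility has to be interpreted; see Remark~\ref{rem:V}.

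\subsection{From weak attraction to flaring}
We measure a segment of the Cayley tree by counting its \emph{windows}, the
subsegments of a fixed length that are not carried by $\K$. The implication
(1)$\Rightarrow$(2) then takes two steps.

First, let $\psi,\psi'$ be two of the $2k$ elements $\phi_i^{\pm1}$. Every line
through a window is attracted, under $\psi$ or under $\psi'$, to a lamination
outside $\K$. Otherwise a minimal lamination in its closure would be repelling
for both (Proposition~\ref{common}).

Second, the lines through a window form a \emph{compact} set. So a bounded
neighborhood of the window already produces arbitrarily many windows under $\psi$
or $\psi'$, whatever surrounds it. Adding these contributions gives flaring
(Proposition~\ref{flare}).

The resulting inequality applies to finite segments and to lines joining two
cusps, so it yields both hallway conditions of the combination theorem. These two
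steps replace the legality ratio and its growth lemmas, the three flaring
propositions, and the subsequent stretch arguments for several generators in
\cite[Sections 3 and 4]{GG23}. The case $k=1$ needs no separate treatment.

\subsection{From relative hyperbolicity to laminations}
A conjugacy class that is attracted to no lamination outside $\K$ grows
polynomially relative to $\K$. Thinness of triangles forbids this for a
non-peripheral class, so $\K$ is admissible for \emph{every} nontrivial element
of $Q$. If two generators shared a lamination, their commutator would lie in the
kernel of its expansion factor homomorphism, and Proposition~\ref{common} rules
this out. No flaring is needed in this direction.

\subsection{History and sources}
Hyperbolicity of free-by-cyclic groups was settled by Bestvina--Feighn
\cite{BF92} and Brinkmann \cite{Bri00}. For relative hyperbolicity see
Gautero--Lustig \cite{GL07}, Dahmani--Li \cite{DL22} and Ghosh \cite{Gho23}. The
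strategy of showing that all generators but one stretch a given segment goes back
to Mosher \cite{Mos97} and Bestvina--Feighn--Handel \cite{BFH97}. For atoroidal
automorphisms it was carried out by Uyanik \cite{Uya19} using currents, and by
Ghosh--Mj \cite{GM22} using weak attraction and legality; see also \cite{GG24}.
We know of no proof of the general theorem other than that of \cite{GG23}.

We use no result of the papers just listed, apart from \cite{BF92} through the
combination theorem. Our two main inputs are also those of \cite{GG23}: the weak
attraction theorem of Handel--Mosher \cite{HM20} and the combination theorem of
Mj--Reeves \cite{MR08}. We also use standard facts from
\cite{BFH00,FH11,Osi06}.

Several ideas are borrowed. Intersecting nonattracting subgroups, as in
Lemma~\ref{closure}, is the idea behind the generalized weak attraction theorem
of \cite{GG23}. The operation $\Psi_{\#\#}$ is a boundary version of the map
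$f_{\#\#}$ of \cite{BFH00,HM20}. Counting subwords not carried by a subgroup
system is familiar from relative currents \cite{Gue22}. The induction in
Lemma~\ref{poly} is the usual one for growth rates, as in \cite{Lev09}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:flare} proves the flaring inequality. We deduce
(1)$\Rightarrow$(2) in Section~\ref{sec:suff} and prove (3)$\Rightarrow$(1) in
Section~\ref{sec:nec}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lines and the weak topology}
Let $T$ be the Cayley tree of $\F$ for a fixed basis. A \emph{segment} is a
finite or bi-infinite geodesic edge path in $T$, and a \emph{line} is a
bi-infinite segment. A line is determined by its two ends, so $\Aut$ acts by
homeomorphisms on the space $\widetilde\B$ of lines. The lines containing a given
finite segment form a compact open set, and these sets are a basis.

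The quotient topology on $\B=\widetilde\B/\F$ is the \emph{weak topology}.
Closures, limits and neighborhoods are taken in $\B$ unless we say otherwise. We
regard a nontrivial conjugacy class as a point of $\B$ by taking its axis. Each
such point is closed, and together they are dense.

\subsection{Malnormal subgroup systems and windows}
A \emph{subgroup system} $\K$ is a finite, possibly empty, set of conjugacy
classes of nontrivial subgroups of finite rank. It \emph{carries} a line if the
line lies in the minimal subtree $T_K$ of some $K$ with $[K]\in\K$; equivalently,
if both ends lie in $\partial K$. We use two standard consequences of the theory
of Stallings graphs (see \cite{Sta83} and \cite[Part I, \S1.1]{HM20}).
\begin{itemize}
\item[(S1)] The lines carried by $\K$ form a closed set, in which the conjugacy
classes of elements of the $K_s$ are dense.
\item[(S2)] If $A,A'<\F$ have finite rank, then so does $A\cap A'$, and
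$\partial A\cap\partial A'=\partial(A\cap A')$.
\end{itemize}

We call the subgroups $K$ with $[K]\in\K$, and the lines carried by $\K$,
\emph{peripheral}. The system is \emph{malnormal} if each $K_s$ is malnormal and
distinct peripheral subgroups intersect trivially. Assume this for the rest of
the subsection. Then $K$ is the stabilizer of $\partial K$, the sets $\partial K$
are pairwise disjoint, and there is $W\ge2$ such that no segment of length $W-1$
lies in two different trees $T_K$. If the $K_s$ are proper, some line is
non-peripheral, and hence by (S1) so is some conjugacy class.

A \emph{window} is a segment of length $W$ that lies in no $T_K$. Let $N(\gamma)$
be the number of windows contained in a segment $\gamma$. Consecutive subsegments
of length $W$ overlap in length $W-1$, so a segment of length at least $W$ with
no windows lies in a single $T_K$. In particular, a line $\ell$ is peripheral if
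and only if $N(\ell)=0$.

Cone off each coset $gK_s$ in $T$ by edges of length $\frac12$, and let $\dd$ be
the resulting metric. We label the cone point of $gK_s$ by the subgroup
$gK_sg^{-1}$. Automorphisms preserving $\K$ then act on the cone points.

\begin{lemma}\label{count}
There is $B\geq1$ such that
\begin{enumerate}
\item[(a)] $N([x,y])/B\le\dd(x,y)\le B\,(N([x,y])+1)$ for all $x,y\in\F$;
\item[(b)] $N(\ell)/B\le\dd(K,K')\le B\,N(\ell)$ whenever $K\ne K'$ are
peripheral and $\ell$ is a line from $\partial K$ to $\partial K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coset is at uniformly bounded Hausdorff distance from the corresponding
$T_K$. Coning off the trees $T_K$ instead therefore changes distances between
vertices by a bounded factor, and we work with that metric.

(a) A path of length $n$ from $x$ to $y$ gives $n$ subtrees, each an edge or some
$T_K$, whose union is connected. They cover $[x,y]$ by at most $n$ subsegments. A
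window contains the last edge of any of these subsegments that contains its first
edge. Since an edge lies in at most $W$ windows of $[x,y]$, we get
$N([x,y])\le Wn$. Conversely, delete from $[x,y]$ the first edge of every window.
At most $N([x,y])+1$ pieces remain, and each is shorter than $W$ or lies in some
$T_K$. Hence $\dd(x,y)\le W(N([x,y])+1)$.

(b) Choose $x\in T_K$ and $y\in T_{K'}$ on $\ell$ so far out that $[x,y]$ contains
all windows of $\ell$. Then $|\dd(K,K')-\dd(x,y)|\le1$. Apply (a), and absorb the
additive constants using $N(\ell)\ge1$ and $\dd(K,K')\ge1$.
\end{proof}

\subsection{Attracting laminations}\label{sec:lam}
We recall some facts from \cite[\S3.1]{BFH00}. Each $\psi\in\Out$ has a finite set
$\Lam^+(\psi)$ of attracting laminations, which is permuted by $\psi$ and shared
by all its positive powers. We put $\Lam^-(\psi)=\Lam^+(\psi^{-1})$ and
$\Lam^\pm=\Lam^+\cup\Lam^-$. Each $\Lambda\in\Lam^+(\psi)$ is the closure of a
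birecurrent, nonperiodic line $\beta$, called a \emph{generic leaf}. This leaf has
an open \emph{attracting neighborhood} $V$: for some $q\ge1$, the sets
$\psi^{qn}(V)$, $n\ge0$, are a decreasing neighborhood basis of $\beta$.

A line $\ell$ is \emph{attracted} to $\Lambda$ under $\psi$ if
$\psi^{qn}(\ell)\to\beta$ for some $q\ge1$. This is an open condition on $\ell$,
because of $V$, and it is unchanged when $\psi$ is replaced by a positive power.
It is the usual weak attraction when $\psi(\Lambda)=\Lambda$.

By \cite[Corollary 3.3.1]{BFH00} there is an \emph{expansion factor homomorphism}
$\mathrm{PF}_\Lambda\colon\mathrm{Stab}(\Lambda)\to\mathbb Z$, whose kernel
consists of those $\theta$ for which $\Lambda\notin\Lam^\pm(\theta)$.

\begin{lemma}\label{nonest}
No member of $\Lam^-(\psi)$ is contained in a member of $\Lam^+(\psi)$, and vice
versa.
\end{lemma}

\begin{proof}
Suppose $\Lambda^-\subset\Lambda^+$, with generic leaves $\beta^\pm$ and
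attracting neighborhoods $V^\pm$. Pass to a power so that $q=1$ for both, and take
a conjugacy class $c\in V^+$. As $V^-$ is open and meets $\Lambda^+$, it contains
$\beta^+$, so $\psi^n(c)\in V^-$ for all large $n$. Thus $c\in\psi^{-n}(V^-)$ for
all large $n$, and $\beta^-$ lies in the closure of $c$. This is absurd, since $c$
is a closed point and $\beta^-$ is not periodic. For the other statement use
$\psi^{-1}$.
\end{proof}

\subsection{Rotationless automorphisms and CTs}\label{sec:CT}
Every element of $\Out$ has a rotationless positive power. A rotationless
$\theta$ fixes each member of $\Lam^\pm(\theta)$ and is represented by a relative
train track map $f\colon G\to G$ of a special kind, called a CT \cite{FH11}.

A \emph{completely split} path or circuit is a concatenation of \emph{terms}
between which there is no cancellation under iteration. Every circuit has a
completely split iterate \cite[Part I, Fact 1.35]{HM20}. The image $f_\#(\mu)$ of
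a term $\mu$ is completely split, and $\mu$ is of one of the following types; see
\cite[Definitions 4.4 and 4.7, Lemma 4.21]{FH11} and \cite[\S3.1]{BFH00}.
\begin{itemize}
\item[(T1)] A fixed edge or a Nielsen path, so that $f_\#(\mu)=\mu$.
\item[(T2)] An exceptional path $e_1w^a\bar e_2$. Its iterates are
$e_1w^{a+nb}\bar e_2$ for some $b\ne0$.
\item[(T3)] A non-fixed NEG edge. Suitably oriented, it satisfies
$f(\mu)=\mu\cdot u$, where $u$ is completely split and of lower height.
\item[(T4)] A path in a zero stratum. Then $f_\#(\mu)$ has lower height.
\item[(T5)] An edge of an EG stratum. These strata correspond bijectively to the
members $\Lambda$ of $\Lam^+(\theta)$. The paths $f^n_\#(\mu)$ are leaf segments
of $\Lambda$, and contain any given leaf segment for all large $n$.
\end{itemize}

The standard construction of a generic leaf gives attraction in $\widetilde\B$,
and not only in $\B$.

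\begin{lemma}[{cf.\ \cite[proof of Lemma 3.1.9]{BFH00}}]\label{leaf}
For $\Lambda\in\Lam^+(\psi)$ there are a lift $\Theta$ of a positive power of
$\psi$, a generic leaf $\beta\in\widetilde\B$ of $\Lambda$, and a finite segment
$\tau\subset\beta$ such that $\Theta^n(\ell)\to\beta$ in $\widetilde\B$, uniformly
over all lines $\ell\supset\tau$.
\end{lemma}

\begin{proof}
Take a CT $f$ for a power of $\psi$, and an edge $e$ of the stratum $H$ of
$\Lambda$. After passing to a further power, there are lifts for which
$\tilde f_\#(\tilde e)$ crosses $\tilde e$ in its interior, with the same
orientation. The union of the nested paths $\tilde f^n_\#(\tilde e)$ is a generic
leaf $\beta$. Give the edges of $H$ their Perron--Frobenius lengths and all other
edges length zero. Then $\tilde f$ dilates $\beta$ by a factor $\lambda>1$ about a
point $o\in\tilde e$. By bounded cancellation there is $C$ such that, if a line
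contains the ball of radius $\rho$ about $o$ in $\beta$, then its image contains
the ball of radius $\lambda\rho-C$. These balls are finite and exhaust $\beta$,
and the successive radii tend to infinity if $\rho>C/(\lambda-1)$. So the
automorphism $\Theta$ induced by $\tilde f$ converges to $\beta$ uniformly on a
neighborhood of $\beta$ in $\widetilde\B$.
\end{proof}

\subsection{The weak attraction theorem}

\begin{theorem}[{\cite[Theorems F and H]{HM20}}]\label{WAT}
For $\psi\in\Out$ there is a bijection $\Lambda^+\leftrightarrow\Lambda^-$ between
$\Lam^+(\psi)$ and $\Lam^-(\psi)$, called duality, and for each dual pair a
subgroup system $\Ana(\Lambda^\pm)$, with the following properties.
\begin{enumerate}
\item[(a)] A conjugacy class is attracted to $\Lambda^+$ under $\psi$ if and only
if it is attracted to $\Lambda^-$ under $\psi^{-1}$, if and only if it is not
carried by $\Ana(\Lambda^\pm)$.
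\item[(b)] If a line is not attracted to $\Lambda^+$ and is not carried by
$\Ana(\Lambda^\pm)$, then its closure contains $\Lambda^-$.
\end{enumerate}
\end{theorem}

Here we have applied the cited theorems to a power of $\psi$ that is rotationless
together with its inverse. Theorem H(2) says that a line as in (b) lies in every
attracting neighborhood of a generic leaf of $\Lambda^-$, which is the stated
conclusion.

\subsection{Relative hyperbolicity and the combination theorem}

\begin{theorem}[Mj--Reeves]\label{MR}
Let $\K$ be a malnormal system of proper subgroups, and let
$\Psi_1,\dots,\Psi_k\in\Aut$ fix each $[K_s]$. Suppose there is $c\ge 0$ such that
any two different terms $\Psi,\Psi'$ of the list
$\Psi_1,\Psi_1^{-1},\dots,\Psi_k,\Psi_k^{-1}$ satisfy
\begin{equation}\label{eq:MR}
\max\{\dd(\Psi x,\Psi y),\ \dd(\Psi'x,\Psi'y)\}\ \ge\
\begin{cases}2\,\dd(x,y)-c&\text{for all }x,y\in\F,\\
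2\,\dd(x,y)&\text{for all cone points }x,y.\end{cases}
\end{equation}
Then $E=\langle\F,t_1,\dots,t_k\mid t_ixt_i^{-1}=\Psi_i(x),\ x\in\F\rangle$ is
hyperbolic relative to the normalizers $N_E(K_s)$.
\end{theorem}

This is \cite[Theorem 4.6]{MR08} for a rose of groups with $k$ petals, as we now
check. The vertex and edge groups are $\F$, which is hyperbolic relative to $\K$
\cite[Theorem 7.11]{Bow12}. The edge maps are automorphisms permuting the
peripheral subgroups, so the three conditions on edge maps hold. Consider an
essential hallway of length two whose middle rung joins $x$ to $y$. Its outer
rungs join $\Psi x$ to $\Psi y$ and $\Psi'x$ to $\Psi'y$, for a pair $\Psi,\Psi'$
as above. This is exact if the hallway is cone-bounded, and true up to an error
bounded in terms of $\rho$ if it is $\rho$-thin. So the two lines of
\eqref{eq:MR} give, respectively, the hallways flare condition and the
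cone-bounded hallways strictly flare condition, with $m=1$ and $\lambda=3/2$. The
maximal parabolic subgroups are the stabilizers of the components of the cone
locus, which are the normalizers.

Now let $E$ be any finitely generated torsion-free group, hyperbolic relative to
$\{H_s\}$. Fix a sufficiently large finite generating set $X$. Let $d$ and
$d_{rel}$ be the word metrics of $X$ and of $X\cup\bigcup_s H_s$. We use the
following facts from \cite[Proposition 2.36, Theorem 3.26 and \S4.3]{Osi06}.
\begin{itemize}
\item[(R1)] If $H_s\cap gH_{s'}g^{-1}\ne1$, then $s=s'$ and $g\in H_s$.
\item[(R2)] There is $\nu$ such that, in any $d_{rel}$-geodesic triangle, each
vertex on one side is within $d$-distance $\nu$ of a vertex on another side.
\item[(R3)] If $g$ is not conjugate into any $H_s$, then $d_{rel}(1,g^n)$ grows
linearly and $g$ lies in no subgroup isomorphic to $\mathbb Z^2$.
\end{itemize}

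\section{Admissible subgroup systems and flaring}\label{sec:flare}

\subsection{Lines that are not attracted}

\begin{definition}[\cite{GG23}]\label{def:adm}
A subgroup system $\K$ is \emph{admissible} for $\psi$ if it is malnormal, $\psi$
fixes each $[K_s]$, the sets $\LK^+(\psi)$ and $\LK^-(\psi)$ are nonempty, and
every non-peripheral conjugacy class is attracted to a member of $\LK^+(\psi)$.
\end{definition}

\begin{remark}\label{rem:V}
The definition in \cite{GG23} also asks that the weak neighborhoods $V^+$ and
$V^-$ determined by long generic leaf segments of $\LK^+(\psi)$ and $\LK^-(\psi)$
be disjoint. This cannot be taken literally, because any two finite segments have
translates on a common line. We read it as saying that $V^+$ contains no leaf of a
repelling lamination and $V^-$ no leaf of an attracting one. By
Lemma~\ref{nonest} this always holds for long enough segments, so we omit it. The
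proof of (1)$\Rightarrow$(2) uses no version of this clause.
\end{remark}

Let $Z(\psi)\subset\B$ be the set of lines that are attracted under $\psi$ to no
member of $\LK^+(\psi)$. It is closed.

\begin{lemma}\label{closure}
If $\psi$ preserves $\K$, then duality matches $\LK^+(\psi)$ with $\LK^-(\psi)$.
If $\K$ is admissible for $\psi$, then it is admissible for $\psi^{-1}$, and the
closure of every non-peripheral line in $Z(\psi)$ contains a member of
$\LK^-(\psi)$.
\end{lemma}

\begin{proof}
Suppose $\K$ carries $\Lambda^+$. By (S1), some peripheral conjugacy class is
attracted to $\Lambda^+$. By Theorem~\ref{WAT}(a) it is attracted to $\Lambda^-$
under $\psi^{-1}$. All its iterates are peripheral, so $\K$ carries $\Lambda^-$.
By symmetry this proves the first claim. Admissibility for $\psi^{-1}$ now follows
from Theorem~\ref{WAT}(a).

Suppose the closure of $\ell\in Z(\psi)$ contains no member of $\LK^-(\psi)$, and
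fix a lift of $\ell$ to $T$. By Theorem~\ref{WAT}(b), for each
$\Lambda^+\in\LK^+(\psi)$ both ends of $\ell$ lie in the boundary of a subgroup
representing a class of $\Ana(\Lambda^\pm)$. Let $A$ be the intersection of these
finitely many subgroups. By (S2) and (S1), $\ell$ is a limit of conjugacy classes
of elements of $A$. These lie in $Z(\psi)$, so they are peripheral by
admissibility. Hence $\ell$ is peripheral.
\end{proof}

\begin{proposition}[Common lamination]\label{common}
Let $\K$ be admissible for $\psi$ and $\psi'$. The closure of any non-peripheral
line $\ell\in Z(\psi)\cap Z(\psi')$ contains a member of
$\LK^-(\psi)\cap\LK^-(\psi')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{closure}, the closure of $\ell$ contains members of the finite set
$\LK^-(\psi)\cup\LK^-(\psi')$. Let $\Lambda$ be one that is minimal under
inclusion. A generic leaf of $\Lambda$ is non-peripheral, and lies in the closed
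set $Z(\psi)\cap Z(\psi')$. By Lemma~\ref{closure} again, $\Lambda$ contains a
member of $\LK^-(\psi)$ and a member of $\LK^-(\psi')$. By minimality both equal
$\Lambda$.
\end{proof}

\subsection{The flaring inequality}
Let $\psi$ preserve a malnormal system $\K$, and let $\Psi$ be a lift of $\psi$.
For a segment $\gamma$ put
\[ \Psi_{\#\#}\gamma=\bigcap\,\{\Psi(\ell):\ell\text{ is a line containing }\gamma\}. \]
This is a possibly empty subsegment of each of the lines $\Psi(\ell)$, and it
increases with $\gamma$. Changing the lift or translating $\gamma$ only translates
it, so we may write $N(\psi_{\#\#}\gamma)$.

\begin{lemma}\label{add}
If $\sigma_j$ are subsegments of $\gamma$, no two sharing an edge, then
$N(\psi_{\#\#}\gamma)\ge\sum_jN(\psi_{\#\#}\sigma_j)$.
\end{lemma}

\begin{proof}
It suffices to show that no two of the $\Psi_{\#\#}\sigma_j$ share an edge. Extend
$\gamma$ to a line $(\xi,\eta)$ on which $\sigma_i$ precedes $\sigma_j$. Let
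$\zeta$ be an end that branches off this line at the last vertex of $\sigma_i$.
Then $\sigma_i\subset(\xi,\zeta)$ and $\sigma_j\subset(\zeta,\eta)$. A common edge
of $\Psi_{\#\#}\sigma_i$ and $\Psi_{\#\#}\sigma_j$ would lie on all three sides of
the ideal triangle with vertices $\Psi\xi,\Psi\eta,\Psi\zeta$, which is impossible
in a tree.
\end{proof}

\begin{lemma}\label{expand}
Every line $\ell\notin Z(\psi)$ contains a finite segment $\sigma$ such that
$N(\psi^n_{\#\#}\sigma)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell$ be attracted to $\Lambda\in\LK^+(\psi)$. Take $\Theta,\beta,\tau$ from
Lemma~\ref{leaf}, with $\Theta$ a lift of $\psi^q$. For $0\le r<q$, continuity of
$\Psi^r$ shows that $(\Psi^r\Theta^n)_{\#\#}\tau$ contains any given finite part
of $\Psi^r(\beta)$ once $n$ is large. The line $\Psi^r(\beta)$ is non-peripheral
and birecurrent, so it has infinitely many windows. Hence
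$N(\psi^n_{\#\#}\tau)\to\infty$.

Since $\ell$ is attracted to $\Lambda$, some lift of some power $\psi^m$, $m\ge0$,
maps $\ell$ to a line containing $\tau$. By continuity it does the same to every
line containing a sufficiently long finite segment $\sigma\subset\ell$. Then
$N(\psi^{n+m}_{\#\#}\sigma)\ge N(\psi^n_{\#\#}\tau)$ for all $n$.
\end{proof}

\begin{proposition}[Flaring]\label{flare}
Let $\K$ be admissible for $\psi$ and $\psi'$, and suppose
$\LK^-(\psi)\cap\LK^-(\psi')=\emptyset$. There is $R$ with the following property.
For every $A>0$ there is $M$ such that, for all $m,m'\ge M$,
\[
N(\psi^m_{\#\#}\gamma)+N(\psi'^{\,m'}_{\#\#}\gamma)\ \ge\
\begin{cases}A\,(N(\gamma)-2R)&\text{for every finite segment }\gamma,\\
A\,N(\gamma)&\text{for every line }\gamma.\end{cases}
\]
\end{proposition}

\begin{proof}
Call a finite segment $\sigma$ \emph{expanding} if
$N(\psi^n_{\#\#}\sigma)\to\infty$ or $N(\psi'^{\,n}_{\#\#}\sigma)\to\infty$. A
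finite segment containing an expanding one is expanding. By
Proposition~\ref{common}, no line through a window lies in $Z(\psi)\cap Z(\psi')$.
By Lemma~\ref{expand}, every such line contains an expanding segment.

The lines through a given window form a compact subset of $\widetilde\B$, and
containing a given finite segment is an open condition. So finitely many expanding
segments suffice for all lines through that window. There are finitely many
windows up to translation. Hence there is $R$ such that every segment of length
$L=W+2R$ with a window in the middle is expanding. Call these segments
\emph{blocks}.

There are finitely many blocks up to translation. Given $A$, we can therefore
choose $M$ so that
\[ N(\psi^m_{\#\#}\sigma)+N(\psi'^{\,m'}_{\#\#}\sigma)\ge AL
\qquad\text{for all blocks $\sigma$ and all } m,m'\ge M. \]
Each window of $\gamma$ is the middle of a block in $\gamma$, with at most $2R$
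exceptions if $\gamma$ is finite. Keep every $L$th of these blocks, so that no two
share an edge, and add up using Lemma~\ref{add}.
\end{proof}

\section{From admissible subgroup systems to relatively hyperbolic extensions}\label{sec:suff}

\begin{proposition}\label{suff}
In Theorem~\ref{main}, (1) implies (2).
\end{proposition}

\begin{proof}
By Lemma~\ref{closure}, $\K$ is admissible for all $2k$ elements $\phi_i^{\pm1}$.
Any two of them, $\psi$ and $\psi'$, satisfy
$\LK^-(\psi)\cap\LK^-(\psi')=\emptyset$. This is the hypothesis if their indices
differ, and Lemma~\ref{nonest} if $\psi'=\psi^{-1}$. Let $B$ be as in
Lemma~\ref{count} and put $A=4B^2$. Choose $R$ and $M$ so that
Proposition~\ref{flare} holds for all these pairs. Let $m_i\ge M$ and let $\Psi_i$
be a lift of $\phi_i^{m_i}$. We verify \eqref{eq:MR} for two different terms
$\Psi,\Psi'$ among the $\Psi_i^{\pm1}$.

For cone points $K\neq K'$, take a line $\ell$ from $\partial K$ to $\partial K'$.
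Lemma~\ref{count}(b) and Proposition~\ref{flare} give
\[
\dd(\Psi K,\Psi K')+\dd(\Psi'K,\Psi'K')\ge\frac{N(\Psi\ell)+N(\Psi'\ell)}{B}
\ge 4B\,N(\ell)\ge4\,\dd(K,K').
\]

For $x\ne y$ in $\F$, take two lines whose intersection is exactly $[x,y]$. Since
$\Psi$ is a quasi-isometry of $T$, their images intersect within a bounded
distance of $[\Psi x,\Psi y]$. Hence
$N([\Psi x,\Psi y])\ge N(\Psi_{\#\#}[x,y])-c_0$, with $c_0$ independent of $x,y$,
and likewise for $\Psi'$. Lemma~\ref{count}(a) and Proposition~\ref{flare} give
\[
\dd(\Psi x,\Psi y)+\dd(\Psi'x,\Psi'y)\ge4B\,\bigl(N([x,y])-2R\bigr)-2c_0
\ge4\,\dd(x,y)-c_1
\]
for a constant $c_1$. This proves \eqref{eq:MR}, so the group $E$ of
Theorem~\ref{MR} is hyperbolic relative to the $N_E(K_s)$.

Conjugation on $\F$ defines a surjection $E\to E_Q$. Let $g\in\F$ be
non-peripheral. As $\F\cap N_E(K)=K$ for each peripheral $K$, the element $g$ is
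conjugate into no $N_E(K_s)$. A nontrivial element of the kernel would commute
with $g$ and have nontrivial image in the free group $E/\F$. Together with $g$ it
would generate $\mathbb Z^2$, contrary to (R3). So $E\cong E_Q$, and
$Q\cong E/\F$ is free of rank $k$. Finally, $N_E(K_s)$ meets $\F$ in $K_s$ and
maps onto $Q$, so it is $K_s\rtimes\widehat Q_s$.
\end{proof}

\section{From relatively hyperbolic extensions to admissible subgroup systems}\label{sec:nec}

Throughout this section we assume (3) of Theorem~\ref{main} and write
$H_s=K_s\rtimes\widehat Q_s$. The group $E_Q$ is torsion-free,
$H_s\cap\F=K_s$, and $E_Q=\F H_s$. So (R1) shows that $\K$ is malnormal, and a
non-peripheral element of $\F$ is conjugate into no $H_s$.

\subsection{Growth relative to $\K$}

\begin{lemma}\label{fast}
If $g\in\F$ is non-peripheral and $t\in E_Q\smallsetminus\F$, then
$\dd(1,t^ngt^{-n})$ is not bounded by a polynomial in $n$.
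\end{lemma}

\begin{proof}
Suppose it is. We may assume that $X$ contains the basis of $\F$. Let $v$ be a
middle vertex of a $d_{rel}$-geodesic from $1$ to $g^{n^2}$. By (R3), its
$d_{rel}$-distance from both endpoints is of order $n^2$. Repeated bisection and
(R2) show that any path of $d_{rel}$-length $L$ with these endpoints has a vertex
within $d$-distance $\nu\lceil\log_2L\rceil$ of $v$.

Apply this to the two paths given by the two sides of
\[ g^{n^2}=t^{-n}\cdot(t^ngt^{-n})^{n^2}\cdot t^n, \]
where $g$ and $t^ngt^{-n}$ are written as shortest words in the basis of $\F$ and
the subgroups $K_s$. Both paths have polynomially bounded length, so each has a
vertex within $d$-distance $O(\log n)$ of $v$. On the first path this vertex lies
in $\F$. On the second it lies in $t^{-n}\F$ for large $n$, since the rest of that
path is within $O(n)$ of the endpoints. So the image of $t^n$ in $Q$ has word
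length $O(\log n)$. This is impossible in a free group.
\end{proof}

\begin{lemma}\label{poly}
Let $\theta$ be rotationless and let $c$ be a nontrivial conjugacy class.
\begin{enumerate}
\item[(a)] Suppose $\theta$ preserves $\K$ and $c\in Z(\theta)$. Then there are an
element $g$ of some iterate of $c$, and a lift $\Theta$ of a positive power of
$\theta$, such that $\dd(1,\Theta^n(g))$ is bounded by a polynomial in $n$.
\item[(b)] The sequence $\theta^n(c)$ converges to at least one line in $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon G\to G$ be a CT for $\theta$, and let $\sigma$ be a completely split
iterate of $c$. Let $\mathcal T$ be the smallest set that contains the terms of
$\sigma$ and, with each $\mu$, the terms of $f_\#(\mu)$. For $\mu\in\mathcal T$
there is $j$ such that $f^n_\#(\mu)$ is a subpath of $f^{n+j}_\#(\sigma)$ for all
$n$.

(a) Closing up along a fixed maximal tree of $G$ assigns to each path $\alpha$ an
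element $g_\alpha\in\F$. Put $|\alpha|=\dd(1,g_\alpha)$. This is subadditive, and
at most a constant times the number of edges of $\alpha$. It is uniformly bounded
on subpaths of peripheral lines, since these lift to the finite Stallings graphs
of the $K_s$ over $G$.

We claim that $|f^n_\#(\mu)|$ is polynomially bounded for each $\mu\in\mathcal T$,
and argue by induction on height. This is clear for (T1) and (T2), and follows
from the induction hypothesis for (T4). It also follows for (T3), because
$f^n_\#(\mu)=\mu\cdot u\cdot f_\#(u)\cdots f^{n-1}_\#(u)$. In case (T5), $c$ is
attracted to the lamination $\Lambda$ of the stratum of $\mu$. As
$c\in Z(\theta)$, the system $\K$ carries $\Lambda$, so $|f^n_\#(\mu)|$ is
bounded. This proves the claim.

Regard $\sigma$ as a closed path based at an endpoint $x$ of one of its terms.
Choose $j$ and $q\geq1$ such that $f^q$ fixes $f^j(x)$. Take $g$ to be the element
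given by $f^j_\#(\sigma)$, and $\Theta$ to be the automorphism induced by $f^q$ on
$\pi_1(G,f^j(x))$. Then $\dd(1,\Theta^n(g))=|f_\#^{j+qn}(\sigma)|$, which is
polynomially bounded by the claim.

(b) If $\mathcal T$ has a term of type (T5), a generic leaf is a limit. If it has
a term of type (T2) or (T3), the iterates of that term contain longer and longer
initial segments of one ray, and any line on which this ray accumulates is a
limit. Otherwise all terms have type (T1) or (T4). The latter disappear after
finitely many iterations, so the sequence is eventually constant.
\end{proof}

\begin{proposition}\label{all}
$\K$ is admissible for every nontrivial $\theta\in Q$.
\end{proposition}

\begin{proof}
We know that $\K$ is malnormal and that $\theta$ fixes each $[K_s]$. The other
conditions are insensitive to positive powers, so assume that $\theta$ is
rotationless. A non-peripheral conjugacy class in $Z(\theta)$ would give, by
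Lemma~\ref{poly}(a), a pair $g$ and $t=\Theta$ contradicting Lemma~\ref{fast}. So
every non-peripheral class is attracted to a member of $\LK^+(\theta)$. Such
classes exist, so $\LK^+(\theta)$ is nonempty, and so is $\LK^-(\theta)$ by
Lemma~\ref{closure}.
\end{proof}

\subsection{The generators share no lamination}

\begin{proposition}\label{distinct}
$\LK^\pm(\phi_i)\cap\LK^\pm(\phi_j)=\emptyset$ for $i\ne j$.
\end{proposition}

\begin{proof}
Otherwise $\LK^-(\psi)\cap\LK^-(\psi')$ is nonempty for some
$\psi=\phi_i^{\pm m_i}$ and $\psi'=\phi_j^{\pm m_j}$. Let $\Lambda$ be a minimal
member of this set. It is closed and invariant under $\psi$ and $\psi'$, so it
contains every lamination to which one of its leaves is attracted. By
Lemma~\ref{nonest}, therefore, $\Lambda\subset Z(\psi)\cap Z(\psi')$.
Proposition~\ref{common} and minimality now show that \emph{every non-peripheral
leaf of $\Lambda$ is dense in $\Lambda$}.

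The commutator $\theta=[\psi,\psi']$ is nontrivial, because $Q$ is free and
$\psi,\psi'$ have no common nontrivial power. So $\K$ is admissible for
$\theta^{\pm1}$ by Proposition~\ref{all}. By Proposition~\ref{common} and
Lemma~\ref{nonest}, a generic leaf of $\Lambda$ does not lie in
$Z(\theta)\cap Z(\theta^{-1})$. It is thus attracted, under $\theta$ or
$\theta^{-1}$, to some $\Lambda'\in\LK^\pm(\theta)$. Since $\theta$ preserves
$\Lambda$, we have $\Lambda'\subset\Lambda$. A generic leaf of $\Lambda'$ is
non-peripheral, hence dense in $\Lambda$. So
$\Lambda=\Lambda'\in\Lam^\pm(\theta)$. But $\theta$ is a commutator in
$\mathrm{Stab}(\Lambda)$, so $\mathrm{PF}_\Lambda(\theta)=0$, a contradiction.
\end{proof}

\subsection{Removing the powers}
It remains to see that $\phi_i$ itself fixes each $[K_s]$. Under (2) this is
immediate, as $\phi_i=\phi_i^{m+1}\phi_i^{-m}$. The next lemma is needed only to
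obtain it from the weaker hypothesis (3).

\begin{lemma}\label{root}
If $\phi$ is rotationless and $\K$ is admissible for $\phi^m$, $m\geq1$, then $\K$
is admissible for $\phi$.
\end{lemma}

\begin{proof}
The peripheral conjugacy classes are exactly those in $Z(\phi^m)$. This set is
$\phi$-invariant, since $\phi$ fixes each of its attracting laminations. By (S1),
$\phi$ permutes the peripheral lines. Two distinct ends lie in a common
$\partial K$ exactly when they span a peripheral line, and $K$ is the stabilizer
of $\partial K$. Hence $\phi$ permutes the classes $[K_s]$.

Let $1\ne g\in K_s$, and let $\ell$ be a limit of $\phi^n[g]$, given by
Lemma~\ref{poly}(b). Taking $n\equiv0$ and $n\equiv1\pmod m$ shows that $\ell$ is
carried by both $[K_s]$ and $\phi[K_s]$. By malnormality $\phi[K_s]=[K_s]$. The
other conditions are the same for $\phi$ and $\phi^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
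Proposition~\ref{suff} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. Assume (3). Each $\phi_i$ has infinite order, so $\K$ is admissible for
$\phi_i^{m_i}$ by Proposition~\ref{all}, and for $\phi_i$ by Lemma~\ref{root}.
Together with Proposition~\ref{distinct} this gives (1).
\end{proof}

\end{document}
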